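\documentclass[reqno,11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\CC}{\mathbb C}
\newcommand{\bx}{\boldsymbol x}
\newcommand{\by}{\boldsymbol y}
\newcommand{\bv}{\boldsymbol v}
\newcommand{\bw}{\boldsymbol w}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\let\eps=\varepsilon

\title{A square-root bound for reconstructing words with few runs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $k$-deck of a word records how often each word of length at most $k$ occurs in it as a subsequence. We prove that a word with $r$ runs is determined, among all words, by its $k$-deck for some $k=r^{1/2+o(1)}$, however long its runs are. The previously published bounds were linear in $r$. Up to the $o(1)$ term, the square-root bound of Krasikov and Roditty thus holds with the number of runs in place of the length.

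The statement is false if runs may have real lengths, and the proof combines algebraic curves with a rationality argument. As a byproduct, we show that dynamical decoupling of order $k$ with rational pulse times needs $k^{2-o(1)}$ pulses, whereas $k$ pulses are known to suffice with real times.
\end{abstract}
\maketitle

\section{Introduction}

A word is described to some extent by the number of times each short word occurs in it as a subsequence. The reconstruction problem of Kalashnik~\cite{Kal} asks for the least $k$ such that the counts of words of length at most $k$ determine every word of length $n$. After the linear bound of Manvel, Meyerowitz, Schwenk, Smith and Stockmeyer~\cite{MMSSS}, Scott~\cite{Sco} showed that $k=O(\sqrt{n\log n})$ suffices. Krasikov and Roditty~\cite{KR} obtained $k=O(\sqrt n)$, and Foster and Krasikov~\cite{FK} improved the constant. In the other direction, Dud\'ik and Schulman~\cite{DS} proved that $k=\exp(\Omega(\sqrt{\log n}))$ is necessary.

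Length is a crude measure of the complexity of a word, and one may ask for bounds in terms of its number of runs. Lyons and Xu~\cite{LX} showed that an axis-parallel path with $r$ pieces is determined by $r+1$ levels of its signature, which gives a linear bound for words with $r$ runs. Recently, Angal, Ascoli, He, He, Post, Soe and Zhukova~\cite{AAH} studied the reconstruction threshold of binary words with at most $\ell$ runs of ones, and placed it between $\exp(\Omega(\sqrt{\log \ell}))$ and $2\ell+1$. For words with exactly $s\ge5$ ones they obtained the upper bound $s$.

Thus the published bounds are linear in the number of runs, but of square-root order in the length. The square-root proofs use that all positions lie in an interval of length $n$, and they say little when the runs are long. Moreover, the linear bound is the truth if runs are allowed to have real lengths (see Section~\ref{sec:pulses}). In this paper we show that for words the square root nevertheless persists.

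\section{Main contributions}

For words $\bw=w_1\dots w_n$ and $\bv$, let $\binom\bw\bv$ be the number of occurrences of $\bv$ as a subsequence of $\bw$. If letters are regarded as non-commuting variables, then
\begin{equation}\label{eq:series}
(1+w_1)\cdots(1+w_n)=\sum_{\bv}\tbinom\bw\bv\,\bv .
\end{equation}
We write $\bx\sim_k\by$ if $\binom\bx\bv=\binom\by\bv$ for all $\bv$ of length at most $k$. A \emph{run} is a maximal block of equal consecutive letters.

\subsection{Words with few runs}
Our main result holds over any finite alphabet. It makes no assumption on the length of $\bx$ or on the runs of $\by$.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that the following holds for every $r\ge3$. If $\bx$ has at most $r$ runs and $\bx\sim_k\by$ for some
\[
k\ge \sqrt r\,\exp\big(C\sqrt{\log r\,\log\log r}\big),
\]
then $\bx=\by$.
\end{theorem}

In particular, the bounds $2\ell+1$ and $s$ of~\cite{AAH} improve to $\ell^{1/2+o(1)}$ and $s^{1/2+o(1)}$. A word of length $n$ has at most $n$ runs, so any exponent below $1/2$ in Theorem~\ref{thm:main} would improve the Krasikov--Roditty bound for all words. We do not obtain such an improvement.

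\subsection{Pulse sequences}\label{sec:pulses}
For $0=t_0<t_1<\dots<t_{N+1}=1$ and non-commuting variables $a,b$, consider the alternating product
\[
\Pi(a,b)=e^{(t_1-t_0)a}e^{(t_2-t_1)b}e^{(t_3-t_2)a}\cdots
\]
with $N+1$ factors. We say that the \emph{pulse times} $t_1,\dots,t_N$ have \emph{order $k$} if $\Pi(a,b)-\Pi(b,a)$ has no terms of degree at most $k$. In quantum control, this is the condition for dynamical decoupling of a qubit from an arbitrary dephasing bath. Yang and Liu~\cite{YL} proved that Uhrig's times~\cite{Uhr}, $t_j=\sin^2\frac{j\pi}{2N+2}$, have order $N$. Hence Theorem~\ref{thm:main} fails for real run lengths. Sequences with digital timing have also been studied (see, e.g.,~\cite{QDV}), and for them we get the following.

\begin{corollary}\label{cor:pulses}
If $N$ rational pulse times have order $k$, then $N\ge k^{2-o(1)}$.
\end{corollary}
\begin{proof}
Let $n$ be a common denominator of the times. Substitute $n\log(1+a)$ for $a$ and $n\log(1+b)$ for $b$, which does not lower the order. The two products become the series~\eqref{eq:series} of a word with $N+1$ runs and of its complement. Now apply Theorem~\ref{thm:main}.
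\end{proof}

\subsection{Method}
The runs of two equivalent words close up into a cycle, whose vertices we call corners, and subsequence counts become functions on the corners. These functions span a space of dimension at most $r$. This step uses a sum of squares, the device by which H\`an, Kiwi and Pavez-Sign\'e~\cite{HKP} prove that piecewise polynomial word limits are finitely forcible. A related argument appears in~\cite[Theorem~1.2]{AAH}.

We then show that this space is nearly invariant under rotating the cycle. It follows that it contains many polynomials in the positions of consecutive corners. When $k$ is well above $\sqrt r$, a theorem of Bigatti, Geramita and Migliore~\cite{BGM} places such windows of positions on an algebraic curve. The shifts of this curve must be distinct, because a coincidence would give an automorphism that can have neither infinite nor finite order. Distinct shifts supply more functions, which in turn give access to longer windows. Iterating, we find more than $r$ independent functions.

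\subsection{Organization}
Corners are introduced in Section~\ref{sec:corners}. In Section~\ref{sec:windows} we state the iteration step, Proposition~\ref{prop:growth}, and derive Theorem~\ref{thm:main} from it. We construct the curve in Section~\ref{sec:curve} and prove the proposition in Section~\ref{sec:shift}. Section~\ref{sec:final} lists what remains open.

\section{Corners}\label{sec:corners}

In this section we turn a pair of equivalent words into a permutation of a finite set and a filtered algebra of functions on that set. We show that the algebra is small and that the permutation nearly preserves it.

From now on, $\bx\ne\by$ are binary words with $\bx\sim_{2K+1}\by$, and $\bx$ has at most $r$ runs. We assume that $r$ exceeds a suitable absolute constant, put
\[
\lambda=\lceil\log_2 r\rceil+2,
\]
and aim to bound $K$. The factors in~\eqref{eq:series} are invertible as formal series, so deleting a common prefix or suffix preserves equivalence. We may thus assume that $\bx$ and $\by$ begin with different letters and end with different letters.

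A \emph{corner} is a prefix of $\bx$ or $\by$ that consists of complete runs. The empty prefix is one corner, and we identify the two corners $\bx$ and $\by$. The runs join the set $\Omega$ of corners into a cycle in which runs of zeros and runs of ones alternate. Let $\alpha$ be the involution of $\Omega$ that exchanges the two ends of each run of zeros, and let $\beta$ be the analogous involution for ones. Let $\eps\colon\Omega\to\{\pm1\}$ alternate along the cycle. The permutation $\sigma=\alpha\beta$ preserves $\eps$.

Let $u(\omega)$ be the length of the prefix $\omega$. As $u$ increases strictly along each of the two words, we have the following.
\begin{enumerate}[(U1)]
\item The function $u$ takes each value at most twice, and it takes the value $0$ once.
\item If $4H<|\Omega|$, then each sequence $(u(\sigma^j\omega))_{|j|\le H}$ splits into at most three strictly monotone blocks.
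\end{enumerate}

For $k\le K$, let $V_k$ be the complex span of the functions $\omega\mapsto\binom\omega\bv$ with $|\bv|\le k$. Note that $u\in V_1$. Let $A_k$ be the span of those with $\bv$ empty or ending in $1$, and $B_k$ the span of those with $\bv$ empty or ending in $0$. Then $V_k=A_k+B_k$. The elements of $A_k$ are $\alpha$-invariant and those of $B_k$ are $\beta$-invariant.

\begin{lemma}\label{lem:basic}
We have $V_iV_j\subseteq V_{i+j}$ for $i+j\le K$, and $\sum_{\omega}\eps(\omega)f(\omega)=0$ for all $f\in V_K$. Moreover, $\dim V_K\le r$.
\end{lemma}
\begin{proof}
Classify pairs of occurrences by their union. This expresses $\binom\bw\bv\binom\bw{\bv'}$ as a linear combination of numbers $\binom\bw{\bv''}$ with $|\bv''|\le|\bv|+|\bv'|$, with coefficients independent of $\bw$, and proves the first claim. The second holds for $A_K$ and $B_K$ because $\alpha$ and $\beta$ reverse $\eps$.

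For the third, let $f(\bw)=\sum c_{\bv}\binom\bw\bv$ have real coefficients, where $|\bv|\le K$ and $\bv$ is empty or ends in $1$. Write $f(\bw)^2=\sum_{|\bv|\le2K}d_{\bv}\binom\bw\bv$. Then
\[
\sum_{i\colon w_i=0}f(w_1\dots w_{i-1})^2=\sum_{\bv}d_{\bv}\binom{\bw}{\bv0},
\]
and the right side has the same value for $\bw=\bx$ and $\bw=\by$. So if $f$ vanishes on the runs of zeros of $\bx$, it vanishes on those of $\by$, and hence on all of $\Omega$. Thus $\dim A_K$ is at most the number of runs of zeros of $\bx$. The same argument bounds $\dim B_K$ by the number of runs of ones.
\end{proof}

\begin{lemma}\label{lem:shift}
For every $2\le m\le K/2$ there is an $m'\in(m,2m]$ such that, for all $J\ge1$,
\[
\dim\sum_{|j|\le J}V_{m'}\circ\sigma^j-\dim\bigcap_{|j|\le J}V_{m'}\circ\sigma^j\le \frac{32Jr}{m}.
\]
\end{lemma}
\begin{proof}
Let $a_k,b_k,d_k$ be the dimensions of $A_k,B_k,V_k$. Put $n_0(\omega)=\binom\omega0$ and $n_0'=n_0\circ\alpha$. Since $n_0-n_0'$ vanishes nowhere, $p+n_0q=0$ with $\alpha$-invariant $p,q$ forces $p=q=0$. Hence $W=A_k+n_0A_{k-1}\subseteq V_k$ has dimension $a_k+a_{k-1}$. Likewise $b_k+b_{k-1}\le d_k$. Together with $a_j+b_j\ge d_j$ this gives
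\begin{equation}\label{eq:half}
a_k+a_{k-1}\ge d_{k-1}.
\end{equation}
Therefore $A'=\{f\in A_{k-2}\colon n_0^2f\in W\}$ has codimension at most $d_k-d_{k-1}$ in $A_{k-2}$.

Let $f\in A'$ and write $n_0^2f=p+n_0q$ with $p\in A_k$ and $q\in A_{k-1}$. Comparing the values at $\omega$ and $\alpha\omega$ yields $q=(n_0+n_0')f$. So $(n_0f)\circ\alpha=q-n_0f\in V_k$. Thus composition with $\alpha$ maps $A_k+n_0A'$ into $V_k$. By~\eqref{eq:half} for $k-1$, this subspace has dimension at least $d_{k-2}-(d_k-d_{k-1})$. It follows that $V_k\cap(V_k\circ\alpha)$ has codimension at most $2(d_k-d_{k-2})$ in $V_k$. The same holds for $\beta$, and so $V_k\cap(V_k\circ\sigma)$ has codimension at most $4(d_k-d_{k-2})$.

As $\sum_{m<k\le2m}(d_k-d_{k-2})\le2r$, some $k=m'$ makes this codimension at most $8r/m$. Each of the $2J$ shifts then changes the dimension of the sum, and that of the intersection, by at most $8r/m$.
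\end{proof}

\section{Windows}\label{sec:windows}

We now isolate the part of $V_k$ that depends only on the positions of nearby corners. Theorem~\ref{thm:main} will follow from a growth estimate for its dimension.

Let $z_j$, $j\in\mathbb Z$, be variables. A polynomial $F$ in them defines a function $\hat F$ on $\Omega$ by the substitution $\hat z_j(\omega)=u(\sigma^j\omega)$. The \emph{$M$-window} of $\omega$ is the integer vector $(\hat z_j(\omega))_{|j|\le M}$. By (U1), at most two corners share a window. Let $\Omega_M$ be the set of corners that do not share their $M$-window with a corner of the opposite sign. Then
\[
\Omega_M\subseteq\Omega_{M+1}\qquad\text{and}\qquad\sigma^i\Omega_M\subseteq\Omega_{M+|i|}.
\]
Let $\cA(M,k)$ be the space of polynomials $F$ in $z_{-M},\dots,z_M$ that have degree at most $k$ and satisfy $\hat F\in V_k$. The corners outside $\Omega_M$ cancel in pairs, so Lemma~\ref{lem:basic} gives
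\begin{equation}\label{eq:null}
\sum_{\omega\in\Omega_M}\eps(\omega)\hat F(\omega)=0\qquad\text{for all }F\in\cA(M,K).
\end{equation}

Let $e(M,k)$ be the dimension of $\{\hat F|_{\Omega_M}\colon F\in\cA(M,k)\}$. It is non-decreasing in both arguments and at most $r$. The empty prefix lies in $\Omega_0$, and $u$ takes at least $K+2$ values on $\Omega_0$. Indeed, otherwise a polynomial in $z_0$ that vanishes at all these values except $0$ would contradict~\eqref{eq:null}. Consequently,
\begin{equation}\label{eq:start}
e(0,k)=k+1\quad\text{for }k\le K,\qquad |\Omega|>K,\qquad K<r.
\end{equation}

\begin{proposition}\label{prop:growth}
Let $H\ge1$ and $\sqrt{2r}\le k\le K/\lambda^7$ be integers. If $e(H,k)\ge\lambda^3Hr/k$, then $e(\lambda^2H,\lambda^7k)\ge Hk$.
\end{proposition}

\begin{proof}[Proof (of Theorem~\ref{thm:main})]
A word is determined by its restrictions to pairs of letters. Restricting preserves $\sim_k$ and does not increase the number of runs, so we may assume that the alphabet is binary. Small values of $r$ are covered by increasing $r$ and $C$. It therefore suffices to bound $K$ in the setting of Section~\ref{sec:corners}.

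Let $L=\lceil\exp\sqrt{\log r\log\log r}\,\rceil\ge\lambda^2$, and put
\[
H_i=L^i,\qquad k_i=\lambda^{7i}\big\lceil\sqrt{\lambda^3Lr}\,\big\rceil,\qquad t=\lceil\log r/\log L\rceil+1.
\]
Suppose that $k_t\le K$. By~\eqref{eq:start}, the inequality $e(H_i,k_i)\ge\lambda^3H_ir/k_i$ holds for $i=0$. If it holds for some $i<t$, then Proposition~\ref{prop:growth} gives
\[
e(H_{i+1},k_{i+1})\ge H_ik_i\ge\lambda^3H_{i+1}r/k_{i+1}.
\]
Hence $r\ge e(H_t,k_t)\ge H_{t-1}k_{t-1}>r$, which is absurd. Thus $K<k_t=\sqrt r\exp(O(\sqrt{\log r\log\log r}))$.
\end{proof}

\section{From windows to a curve}\label{sec:curve}

This section has three parts. We first find a common denominator for the powers of the variables $z_j$. We then select an irreducible curve that parametrizes some of the windows. Finally, we show that many rational functions on this curve give rise to elements of $V_K$.

In this section and the next we assume the hypotheses of Proposition~\ref{prop:growth} and write
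\[
J=\lambda^2H,\qquad S=\lambda^3k.
\]
Since $\lambda Jr/k\le e(H,k)\le r$, we have $J\le k/\lambda$.

\subsection{A common denominator}
Let $U$ be the span of the monomials $z_j^s$ with $|j|\le J$ and $0\le s\le S$. The next proof uses the maximal rank argument familiar from the study of spaces of matrices of bounded rank~\cite{Fla}.

\begin{lemma}\label{lem:denominator}
There is a polynomial $h$ in $z_{-H},\dots,z_H$, of degree at most $2k$, such that $\hat h$ does not vanish identically on $\Omega_H$ and $hU\subseteq\cA(J,5S)$.
\end{lemma}
\begin{proof}
Let $m_1\in(k,2k]$ and $m_2\in(2S,4S]$ be given by Lemma~\ref{lem:shift}. Choose a subspace of $\cA(H,k)$ of dimension $e(H,k)$ on which restriction to $\Omega_H$ is injective. Let $E$ consist of its elements $F$ with $\hat F\in V_{m_1}\circ\sigma^j$ for all $|j|\le J$. Then $\dim E\ge(\lambda-32)Jr/k$.

For $F\in E$ the function $\hat F\hat z_j^s$ lies in $V_{m_2}\circ\sigma^j$. So multiplication by $\Psi\in U$ defines a linear map
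\[
T_\Psi\colon E\to\Big(\sum_{|j|\le J}V_{m_2}\circ\sigma^j\Big)\Big/V_{m_2},
\]
and the target has dimension at most $16Jr/S<\dim E$. Choose $\Psi_0$ so that $T_{\Psi_0}$ has maximal rank, and let $F\ne0$ lie in its kernel. For every $\Psi\in U$, the vector $T_\Psi F$ lies in the image of $T_{\Psi_0}$. Otherwise $T_{\Psi_0}+tT_\Psi$ would have larger rank for small $t\ne0$. Hence $\hat F\hat\Psi=\hat F_1\hat\Psi_0+g$ for some $F_1\in E$ and $g\in V_{m_2}$. Since $\hat F\hat\Psi_0\in V_{m_2}$, we get
\[
\hat F^2\hat\Psi=\hat F_1\cdot(\hat F\hat\Psi_0)+\hat Fg\in V_{k+m_2}\subseteq V_{5S}.
\]
Take $h=F^2$.
\end{proof}

We shall use the lemma in the following form. Let $H\le M\le J$ and $m\le2\lambda^2$. If $F$ involves only $z_{-M},\dots,z_M$ and is a sum of products of at most $m$ elements of $U$, then
\begin{equation}\label{eq:rule}
h^mF\in\cA(M,5mS).
\end{equation}
This applies in particular to polynomials of degree at most $S$ in at most $m$ of these variables.

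\subsection{Selecting a curve}
We need two facts on Hilbert functions. The first is a consequence of Macaulay's theorem. The second is due to Bigatti, Geramita and Migliore~\cite{BGM} and rests on Gotzmann's persistence theorem; see also the survey~\cite[Proposition~2.14]{Mig}.

\begin{theorem}\label{thm:BGM}
Let $Z$ be a finite set of points in complex projective space, let $\varphi$ be its Hilbert function, and let $\delta(d)=\varphi(d)-\varphi(d-1)$.
\begin{enumerate}[(i)]
\item If $\delta(d)\le d$, then $\delta(d+1)\le\delta(d)$. If $\delta(d)=0$, then $\varphi(d)=|Z|$.
\item If $1\le\delta(d)=\delta(d+1)\le d$, then the forms of degree at most $d$ that vanish on $Z$ generate a saturated, $d$-regular ideal. It defines a one-dimensional scheme of degree $\delta(d)$.
\end{enumerate}
\end{theorem}

Call a triple $(I,f,M)$ \emph{admissible} if $H\le M\le J$, the index set $I\subseteq[-M,M]$ contains $0$ and has size less than $\lambda^2$, the polynomial $f$ in $z_I=(z_j)_{j\in I}$ has degree at most $\lambda k$, and the set
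\[
Z(I,f,M)=\{\hat z_I(\omega)\colon\omega\in\Omega_M,\ \hat f(\omega)\hat h(\omega)\ne0\}\subseteq\CC^I
\]
is non-empty. Let $\cC(I,f,M)$ be the common zero set of the polynomials of degree at most $k$ that vanish on $Z(I,f,M)$.

\begin{lemma}\label{lem:closure}
If $(I,f,M)$ is admissible, then $\cC(I,f,M)$ has pure dimension one and degree at most $k/2$.
\end{lemma}
\begin{proof}
Write $Z=Z(I,f,M)$. We claim that no polynomial $F$ of degree at most $3k$ is non-zero at exactly one point of $Z$. If it were, then $\hat f\hat h\hat F$ would be non-zero at one or two corners of $\Omega_M$, by (U1). If there are two with different $M$-windows, multiply $F$ by a factor $z_l-a$ that vanishes at just one of them. If there are two with the same window, they have the same sign. In each case $h^{\lambda^2}fF$ violates~\eqref{eq:null}, in view of~\eqref{eq:rule}. This proves the claim.

By~\eqref{eq:rule} and Lemma~\ref{lem:basic}, the Hilbert function of $Z$ satisfies $\varphi(S)\le r$. So $\delta(d_0)\le r/k\le k/2$ for some $d_0\in(k,2k]$. By Theorem~\ref{thm:BGM}(i) there is a $d\in(k,3k]$ with $\delta(d)=\delta(d+1)\le k/2$, and the claim shows that $\delta(d)\ne0$. Let $Y\supseteq Z$ be the scheme of Theorem~\ref{thm:BGM}(ii). By regularity, every section of $\mathcal O_Y(d)$ comes from a form of degree $d$. Thus, by the claim, no point of $Z$ is isolated in $Y$.

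It follows that $Z$ lies on the union $\cC$ of the one-dimensional affine components of $Y$, and $\deg\cC\le k/2$. Every polynomial of degree at most $k$ that vanishes on $Z$ vanishes on $\cC$. As $\cC$ is cut out by polynomials of degree at most $\deg\cC$, we conclude that $\cC=\cC(I,f,M)$.
\end{proof}

\begin{lemma}\label{lem:select}
There is an admissible triple $(I,f,M)$ with $M+2H\le J$ such that the curves
\[
\cC_j=\cC(I\cup\{j\},f,M+H),\qquad |j|\le M+H,
\]
are irreducible and satisfy $\deg\cC_j<2\deg\cC_0$.
\end{lemma}
\begin{proof}
Start from $(\{0\},1,H)$. As long as the conclusion fails, perform one of the following steps.

(a) Suppose that some $\cC_j$ has two components $\gamma_1,\gamma_2$. Choose a linear map $\ell$ to $\CC^2$ that sends them to distinct curves. Since $\binom{k+2}2>r$, it follows from~\eqref{eq:rule} that there is a non-zero polynomial $G$ in two variables, of degree at most $k$, such that $G\circ\ell$ vanishes at every corner where $\hat h\ne0$. We may take $G$ squarefree. As $G\circ\ell$ vanishes on $\cC_j$, we can split off the equation of $\ell(\gamma_1)$ and write $G\circ\ell=F_1F_2$, where $F_i$ does not vanish on $\gamma_i$. Then $F_i$ does not vanish on $Z(I\cup\{j\},f,M+H)$ either. Pass to $(I\cup\{j\},fF_i,M+H)$, with $i$ chosen as below.

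(b) Otherwise, $\deg\cC_j\ge2\deg\cC_0$ for some $j$. Pass to $(I\cup\{j\},f,M+H)$.

Let $\rho(f,v)$ be the dimension of the restriction of $V_v$ to $\{\omega\in\Omega\colon\hat f\hat h(\omega)\ne0\}$, and let $q=5\lambda^2S$. In step (a), the polynomials $h^{\lambda^2}F_1$ and $h^{\lambda^2}F_2$ define functions in $V_q$ with disjoint supports. Hence
\[
\rho(fF_1,v-q)+\rho(fF_2,v-q)\le\rho(f,v),
\]
and we choose the $i$ with the smaller term. Beginning with $v=\lambda q\le K$, after $t$ steps of type (a) we have $1\le\rho(f,(\lambda-t)q)\le r/2^t$. So there are at most $\lambda-2$ such steps.

After a step of type (b), the new curve $\cC_0$ contains the old $\cC_j$, so its degree has at least doubled. Hence at most $\lambda-2$ steps of type (b) occur in a row. The process therefore stops after at most $\lambda(\lambda-2)$ steps. This bound also shows that all triples used are admissible and that $M+2H\le J$ throughout.
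\end{proof}

\subsection{Functions on the curve}
Fix the triple of Lemma~\ref{lem:select}. Let $\cX$ be the smooth projective model of $\cC_0$, let $g$ be its genus, and let $D_0=\deg\cC_0\le k/2$. Then $2g\le D_0^2$. For a divisor $E$ on $\cX$ we write $\cL(E)$ for its Riemann--Roch space and $E(p)$ for its coefficient at $p$.

Each $\cC_j$ projects into $\cC_0$, and the projection is not constant because its image contains $Z(I,f,M+H)$. Its degree is at most $\deg\cC_j/\deg\cC_0<2$, so it is birational. Hence $z_j$ defines a rational function $\xi_j$ on $\cX$ with at most $2D_0$ poles, counted with multiplicity. Write $\xi=(\xi_j)_{|j|\le M+H}$.

Let $\Delta_0\le\Delta'\le\Delta$ be the least effective divisors whose Riemann--Roch spaces contain the $\xi_j$ with $j\in I$, with $|j|\le M$, and with $|j|\le M+H$, respectively. Their degrees satisfy
\[
\deg\Delta_0=D_0\le D'=\deg\Delta'\le D=\deg\Delta\le4JD_0\le kD_0 .
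\]

Take generic linear forms $\ell_1,\ell_2$ in $z_I$. They map $\cC_0$ birationally onto a plane curve $G=0$ of degree $D_0$. Here $G$ is monic of degree $D_0$ in its second variable, and $\ell_1$ has polar divisor $\Delta_0$ on $\cX$. Put
\[
Q=(\partial_2G)(\ell_1,\ell_2),\qquad\Phi=fh^{2\lambda^2}Q^2,\qquad\phi=\Phi(\xi)\in\cL(5\lambda^2k\Delta').
\]
Note that $\Phi$ involves only $z_{-M},\dots,z_M$. Call $p\in\cX$ \emph{good} if $\Delta(p)=0$ and $\phi(p)\ne0$. A good point lies over a smooth point of the plane curve, so it is determined by $\xi_I(p)$.

\begin{lemma}\label{lem:lift}\mbox{}
\begin{enumerate}[(i)]
\item If $\omega\in\Omega_{M+H}$ and $\hat\Phi(\omega)\ne0$, then the $(M+H)$-window of $\omega$ is $\xi(p)$ for a good point $p$. There is at least one such $\omega$.
\item For each $\psi\in\cL(S\Delta)$ there is an $F_\psi\in\cA(M+H,10\lambda^2S)$ with the following property. If $\omega\in\Omega_{M+H}$ has window $\xi(p)$ with $p$ good, then $\hat F_\psi(\omega)=\phi(p)\psi(p)$. At all other corners of $\Omega_{M+H}$ the function $\hat F_\psi$ vanishes.
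\end{enumerate}
\end{lemma}
\begin{proof}
(i) The point $(\hat\ell_1(\omega),\hat\ell_2(\omega))$ is smooth on the plane curve, so exactly one $p\in\cX$ lies over it. For each $j$, the point $\hat z_{I\cup\{j\}}(\omega)$ lies on $\cC_j$. It is thus the image of a point of $\cX$, which must be $p$. So $\xi_j(p)=\hat z_j(\omega)$ for all $j$, and $p$ is good. Since $Q$ has degree less than $k$ and does not vanish on $\cC_0$, it does not vanish on $Z(I,f,M+H)$. This gives the last claim.

(ii) For $\psi\in\cL(2k\Delta_0)$, consider the trace from $\CC(\cX)$ to $\CC(\ell_1)$,
\[
P(\ell_1,T)=\Tr\Big(\psi\,\frac{G(\ell_1,T)}{T-\ell_2}\Big).
\]
The trace of an element of $\cL(m\Delta_0)$ is a polynomial in $\ell_1$ of degree at most $m$. So $P$ is a polynomial of total degree at most $2k+D_0\le3k$. By Lagrange interpolation, $P(\ell_1,\ell_2)=Q\psi$ on $\cX$.

We pass to larger divisors by the base-point-free pencil trick. Let $E_m=2k\Delta_0+m\Delta$, and let $\Psi$ be a generic linear combination of the $\xi_j^{m+1}$. Its polar divisor is $(m+1)\Delta$, so
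\[
\cL(E_m)\cap\Psi\cL(E_m)=\Psi\cL(2k\Delta_0-\Delta).
\]
As $\deg(2k\Delta_0-\Delta)\ge2g$, Riemann--Roch gives $\cL(E_{2m+1})=\cL(E_m)+\Psi\cL(E_m)$. Starting from $m=0$, we reach $m\ge S$ in at most $\lambda$ steps, using only exponents $m+1\le S$.

Thus, for $\psi\in\cL(S\Delta)$, we have $Q\psi=F(\xi)$, where $F$ is a sum of products of a polynomial of degree at most $3k$ in $z_I$ and at most $\lambda$ elements of $U$. Put $F_\psi=fh^{2\lambda^2}QF$ and apply~\eqref{eq:rule} and part (i).
\end{proof}

Let $p$ be good and let $W$ be an interval with $[-M,M]\subseteq W\subseteq[-M-H,M+H]$. Define
\begin{equation}\label{eq:c}
c(p)=\sum\big\{\eps(\omega)\colon\omega\in\Omega,\ \hat z_j(\omega)=\xi_j(p)\text{ for all }j\in W\big\}.
\end{equation}
This does not depend on $W$. Indeed, the corners outside $\Omega_{M+H}$ cancel in pairs, and by Lemma~\ref{lem:lift}(i) the others have the full window $\xi(p)$. Set $c(p)=0$ if $p$ is not good, and let $\cP$ be the support of $c$. By Lemma~\ref{lem:lift}(i), the set $\cP$ is non-empty. By Lemma~\ref{lem:lift}(ii) and~\eqref{eq:null},
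\begin{equation}\label{eq:relation}
\sum_{p\in\cP}c(p)\phi(p)\psi(p)=0\qquad\text{for all }\psi\in\cL(S\Delta).
\end{equation}
Since $2g\le kD/2$, any $SD/2$ or fewer good points impose independent conditions on $\cL(S\Delta)$. So~\eqref{eq:relation} forces
\begin{equation}\label{eq:rich}
|\cP|>SD/2\qquad\text{and}\qquad\dim\cL(S\Delta)|_{\cP}\ge SD/3.
\end{equation}

For each $p\in\cP$ fix a corner $\omega_p$ with window $\xi(p)$. Taking $W=[-M,M]$ in~\eqref{eq:c} shows that $\omega_p\in\Omega_M$. In particular, $\sigma^i\omega_p\in\Omega_{M+H}$ for $|i|\le H$.

\section{Shifting the curve}\label{sec:shift}

In this section we show that the first few shifts of the curve are distinct, and deduce Proposition~\ref{prop:growth}. For $0\le i\le H$ let
\[
\xi^{(i)}=(\xi_{j+i})_{-M-H\le j\le M},
\]
and let $\Gamma_i$ be the closure of the image of $\xi^{(i)}$. This tuple includes $\xi_I$, so $\xi^{(i)}\colon\cX\dashrightarrow\Gamma_i$ is birational. Also $\deg\Gamma_i\le D$. Put $N=\lfloor H/(\lambda^2D)\rfloor$.

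\begin{lemma}\label{lem:distinct}
The curves $\Gamma_0,\dots,\Gamma_N$ are distinct.
\end{lemma}
\begin{proof}
Suppose that $\Gamma_i=\Gamma_{i'}$ with $i<i'\le N$, and put $\pi=i'-i$. Then $\pi D\le H/\lambda^2$, and in particular $D\le k$. There is an automorphism $\tau$ of $\cX$ with $\xi^{(i)}\circ\tau=\xi^{(i')}$, and so
\begin{equation}\label{eq:tau}
\xi_j\circ\tau=\xi_{j+\pi}\qquad\text{for }-M-\pi\le j\le M.
\end{equation}
It follows that $\Delta'(\tau p)\le\Delta(p)$ for all $p$. Moreover,
\begin{equation}\label{eq:invariant}
c(\tau p)=c(p)\qquad\text{whenever $p$ and $\tau p$ are good.}
\end{equation}
Indeed, by~\eqref{eq:tau}, the map $\sigma^\pi$ is a sign-preserving bijection from the corners counted in~\eqref{eq:c} for $p$ and $W=[-M,M+\pi]$ to those counted for $\tau p$ and $W=[-M-\pi,M]$.

\medskip
\emph{Case 1: $\tau$ has infinite order.} Then $\cX$ has genus $0$ or $1$, and $\tau$ has at most two periodic points. By~\eqref{eq:rich} there is a non-periodic $p_0\in\cP$. Let $\chi$ be the indicator function of $\{\tau^mp_0\colon m\ge1\}$. Then $\chi\circ\tau-\chi$ is the indicator function of $\{p_0\}$. We shall imitate $\chi$ by a rational function.

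Let $\Theta$ be the divisor of zeros of $\phi$, so that $\deg\Theta\le5\lambda^2kD'$. At most $D+\deg\Theta$ points are not good. By~\eqref{eq:invariant}, the function $b(p)=c(\tau^{-1}p)-c(p)$ is non-zero at no more than twice this many points. Hence
\[
\Theta'=\Theta+\tau(\Theta)+\sum_{b(p)\ne0}p
\]
has degree at most $22\lambda^2kD'$, and $\deg(S\Delta'-\Theta')\ge2g$. By Riemann--Roch there is an $\eta\in\cL(S\Delta')$ with
\[
\ord_p\big(\eta-\chi(p)\big)\ge\Theta'(p)-S\Delta'(p)\qquad\text{for all }p\in\cX.
\]
Each zero $p$ of $\phi$ differs from $p_0$ and thus satisfies $\chi(\tau p)=\chi(p)$. Using $\Delta'(\tau p)\le\Delta(p)$ and $\Theta'(\tau p)\ge\Theta(p)$, we find that $\eta\circ\tau-\eta\in\cL(S\Delta-\Theta)$. So~\eqref{eq:relation} applies to $\psi=(\eta\circ\tau-\eta)/\phi$.

The support of $b$ lies in $\cP\cup\tau\cP$, where $\Delta'$ vanishes. Therefore $\eta=\chi$ on this support, and
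\[
0=\sum_pc(p)\big(\eta(\tau p)-\eta(p)\big)=\sum_pb(p)\chi(p)=\sum_pc(p)\big(\chi(\tau p)-\chi(p)\big)=c(p_0),
\]
a contradiction.

\medskip
\emph{Case 2: $\tau$ has finite order.} This is the only place where we use that positions are rational. Write $\tau^*$ for composition with $\tau$. By~\eqref{eq:tau} and $M\ge H$, we have $(\tau^*)^m\xi_0=\xi_{m\pi}$ whenever $|m\pi|\le H$. Let $R$ be the monic polynomial of least degree with $R(\tau^*)\xi_0=0$. The functions $\xi_0,\xi_\pi,\dots,\xi_{(D+1)\pi}$ lie in $\cL(\Delta)$, which has dimension at most $D+1$. So $\deg R\le D+1$.

As $|\cP|>D$, a linear relation among these functions holds if and only if it holds on $\cP$, where their values are integers. Thus $R$ has rational coefficients. Since $\tau$ has finite order, $R$ is a product of distinct cyclotomic polynomials, say of orders $\nu_1,\dots,\nu_l$.

A cyclotomic polynomial of order $\nu$ and degree $d$ satisfies $\nu\le d(\log_2d+2)$. To see this, note that if $\nu$ has $s$ distinct prime factors, then $\nu/d\le s+1$ and $d\ge2^{s-1}$. Hence $\sum\nu_a\le\lambda(D+1)$. So $R(T)$ divides $(T-1)B(T)$, where
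\[
B(T)=\prod_{a=1}^l(1+T+\dots+T^{\nu_a-1})=\sum_m\beta_mT^m
\]
has non-negative coefficients and degree at most $2\lambda D$. Consequently, for any $p\in\cP$,
\[
\sum_m\beta_m\big(u(\sigma^{j+(m+1)\pi}\omega_p)-u(\sigma^{j+m\pi}\omega_p)\big)=0
\]
for every multiple $j$ of $\pi$ such that all exponents lie in $[-H,H]$. We have $4H<|\Omega|$ by~\eqref{eq:start}. So, by (U2), the sequence $u(\sigma^j\omega_p)$ is strictly monotone on some $2H/3$ or more consecutive indices in $[-H,H]$. Since $(2\lambda D+2)\pi\le4H/\lambda$, we can choose $j$ so that all exponents lie in this range. Then all the differences have the same strict sign, a contradiction.
\end{proof}

\begin{proof}[Proof (of Proposition~\ref{prop:growth})]
Let $i\ne i'$ be at most $N$. By Lemma~\ref{lem:distinct}, some polynomial of degree at most $D$ vanishes on $\Gamma_{i'}$ but not on $\Gamma_i$. Its composition with $\xi^{(i)}$ is a non-zero element of $\cL(D\Delta)$. So at most $D^2$ good points $p$ satisfy $\xi^{(i)}(p)\in\Gamma_{i'}$. Let $\cL_i$ be the space of those $\psi\in\cL(S\Delta)$ that vanish at all these points, for all $i'\ne i$. By~\eqref{eq:rich},
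\[
\dim\cL_i|_{\cP}\ge SD/3-ND^2\ge SD/4 .
\]

For $\psi\in\cL_i$, consider the function $\hat F_\psi\circ\sigma^{-i}$. Its value at $\sigma^i\omega_p$ is $\phi(p)\psi(p)$ for $p\in\cP$. We claim that it vanishes at $\sigma^{i'}\omega_{p'}$ for all $i'\ne i$ and $p'\in\cP$. If not, then by Lemma~\ref{lem:lift}(ii) the corner $\sigma^{i'-i}\omega_{p'}\in\Omega_{M+H}$ has window $\xi(p)$ for a good $p$ with $\psi(p)\ne0$. Reading off the positions around $\sigma^{i'}\omega_{p'}$ in two ways gives $\xi^{(i)}(p)=\xi^{(i')}(p')\in\Gamma_{i'}$. This contradicts $\psi\in\cL_i$.

All corners $\sigma^i\omega_p$ lie in $\Omega_J$. Hence, as $i$ ranges over $0,\dots,N$, the restrictions of these functions to $\Omega_J$ span a space of dimension at least
\[
(N+1)\frac{SD}4\ge\frac{SH}{4\lambda^2}=\frac{\lambda Hk}4 .
\]
The functions are given by polynomials of degree at most $m=10\lambda^2S$ in $z_{-J},\dots,z_J$, because $M+2H\le J$. They lie in $\sum_{|i|\le H}V_{m'}\circ\sigma^i$, where $m'\in(m,2m]$ is given by Lemma~\ref{lem:shift}. Requiring membership in $V_{m'}$ imposes at most $32Hr/m\le Hk$ linear conditions. As $m'\le\lambda^7k$, we conclude that
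\[
e(J,\lambda^7k)\ge\frac{\lambda Hk}4-Hk\ge Hk. \qedhere
\]
\end{proof}

\section{Concluding remarks}\label{sec:final}

Theorem~\ref{thm:main} does not determine the reconstruction threshold of words with $r$ runs. The best lower bound we know is still $\exp(\Omega(\sqrt{\log r}))$, inherited from~\cite{DS}. Our argument stops at the exponent $1/2$ because it needs $k^2$ to exceed $r$, both to find curves and to pay for the loss in Lemma~\ref{lem:shift}.

The factor $\exp(O(\sqrt{\log r\log\log r}))$ arises because each application of Proposition~\ref{prop:growth} multiplies the degree by a power of $\log r$. It would be interesting to know whether $k=O(\sqrt r)$ suffices. For pulse sequences, we do not know whether order $k$ can be reached with polynomially many pulses at rational times.

\end{document}
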